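\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bit}{\{0,1\}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{CodedQuantifier: A Coding Scheme for Merlin--Arthur Verification of Quantified Boolean Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we introduce \emph{CodedQuantifier}, a scheme by which an untrusted prover certifies the truth value of a quantified Boolean formula in a single message. The quantity to be minimized is the \emph{Merlin--Arthur time}, that is, the time a randomized verifier spends reading and checking the message. Up to polynomial factors, the best bound known to us for $n$ variables is $2^{4n/5}$, while $2^{2n/3}$ is known if the verifier may first send random coins to the prover. A polynomial code shortens the proof only for computations of low degree. Sketching lowers the degree, but a sketch chosen by the prover cannot be trusted. We apply a sketch to the inner variables and a Lagrange code to the outer ones, and we use the code to test the sketch itself. A further layer of coding gives every tested equation its own pole, so that many tests share one short proof and their errors cannot cancel. The scheme verifies every quantified Boolean formula in time $2^{3n/5}$, which improves on both earlier bounds. With $o(n)$ quantifier alternations the time is $2^{n/2+o(n)}$, matching the best exponent known for unsatisfiability of general formulas. The coding layer also verifies $K$ evaluations of a circuit of size $s$ and degree $D$ in time about $K+s+\sqrt{KDs}$, in place of the known $KD+s$.
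\end{abstract}

\section{Introduction}
Deciding a quantified Boolean formula (QBF) is the standard complete problem for polynomial space, and many questions in planning, games and formal verification are posed in this form. Exhaustive search evaluates a formula with $n$ variables in about $2^n$ steps. A client who delegates this search to a server needs evidence that the answer is right. If the two can hold a long conversation, polynomial time suffices for the client \cite{LFKN,Shamir}. A proof that is to be stored or published, however, must be a single message. In this \emph{Merlin--Arthur} setting, the question is how much faster than exhaustive search such a message can be checked.

In \cite{AW}, a low-degree extension is used to certify set disjointness with square-root communication. In \cite{Williams}, Williams shows that $K$ evaluations of an arithmetic circuit of size $s$ and degree $D$ can be verified in time about $KD+s$, and related proofs are developed in \cite{Camelot}. As a consequence, the satisfying assignments of a formula can be counted in Merlin--Arthur time $2^{n/2}$. For QBF, \cite{Williams} achieves time $2^{2n/3}$, but only with three moves, of which the first is a random challenge from the verifier. Whether one message can beat exhaustive search was left open there. In \cite{ACJRW}, Akmal, Chen, Jin, Raj and Williams answer this with a protocol of time $2^{4n/5}$. To our knowledge, this is the best bound so far, and it has remained open whether one message can do as well as three moves. Similar issues arise for data streams. In \cite{GurRaz}, the probabilistic polynomials of \cite{Razborov,Smolensky} are combined with the protocol of \cite{AW}, again using initial public coins. In \cite{CCGT}, the prover chooses a hash function and then proves that it has behaved well.

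Polynomial encodings have also been studied in distributed computing. In \cite{LCC}, Lagrange codes protect a batch of polynomial evaluations against slow workers. In \cite{CSA}, cross subspace alignment codes place the desired products at distinct poles and collect the unwanted terms in a polynomial. In \cite{CodedSketch}, Jahani-Nezhad and Maddah-Ali introduce CodedSketch for approximate matrix multiplication. Their key idea is to divide the indices of a computation between two tools. One family of indices is compressed by a random sketch and the other is handled by a polynomial code, so that the two savings combine. A third layer keeps several sketches apart.

In this paper, we use a similar division for QBF. The inner variables are sketched, which reduces the degree of an inner subformula to about the square root of its usual value. The outer variables are Lagrange coded. Two difficulties arise that are absent from \cite{CodedSketch}. First, the sketch is chosen by an adversary. We therefore ask for a sketch at every depth of the formula and test each one against the next. Second, this produces up to $2^n$ equations, and the verifier cannot combine them at random because the prover speaks first. We assign a different pole to each equation, as in \cite{CSA}. A correct proof then has no poles and is short, whereas each false equation leaves a pole that nothing else can remove.

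\textit{Notation}: We write $[a:b]$ for $\{a,\dots,b\}$ and $\F_q$ for the field with $q$ elements, and we identify $\bit$ with $\F_2$. Logarithms have base two. For a formula with $n$ variables and size $\sigma$, the symbol $O^*(\cdot)$ hides a factor $\poly(n,\sigma)$. The symbol $\tilde O(\cdot)$ hides a factor polylogarithmic in the parameters.

\section{Problem Formulation, Notation and Preliminaries}
\subsection{Preliminaries}
This subsection collects the algebraic tools.

\begin{definition}[Arithmetic Circuit]
An arithmetic circuit over a field is built from variables, constants, and addition and multiplication gates of fan-in two. Its \emph{size} is its number of nodes. The \emph{formal degree} is $1$ at a variable, $0$ at a constant, the maximum over the inputs at an addition, and the sum over the inputs at a multiplication.
\end{definition}

The formal degree of the output bounds the degree of the computed polynomial, and a bound on it can be checked in one pass over the circuit. A circuit can be evaluated over any extension of its field.

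\begin{definition}[Arithmetization]
Let $\varphi$ be a Boolean formula of size $\sigma$ over $\neg,\wedge,\vee$. The circuit $\hat\varphi$ over $\F_2$ is obtained by replacing $\neg a$ with $1+a$, $a\wedge b$ with $ab$, and $a\vee b$ with $a+b+ab$. It agrees with $\varphi$ on Boolean inputs, has size $O(\sigma)$, and has formal degree at most $\sigma$.
\end{definition}

We use the following standard facts \cite{GG}. Over any field, interpolation through $N$ points, and expansion of a product of $N$ linear factors, take $\tilde O(N)$ operations. Evaluating a polynomial of degree at most $N$ at $N'$ points takes $\tilde O(N+N')$ operations. Irreducibility over a finite field can be tested in deterministic polynomial time, so the prover may name any extension field that the verifier needs.

The next lemma combines the usual quotient test (see, e.g., \cite{GGPR}) with the separation of poles used in \cite{CSA}.

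\begin{lemma}\label{lem:poles}
Let $\alpha_{u,c}$, for $u\in[1:h]$ and $c\in[1:g]$, be $hg$ distinct elements of a field $\E$. Let $N_1,\dots,N_g\in\E[X]$ have degree at most $\Delta$, and put
\begin{equation}\label{eq:R}
Z_c(X)=\prod_{u=1}^{h}(X-\alpha_{u,c}),\qquad R(X)=\sum_{c=1}^{g}\frac{N_c(X)}{Z_c(X)}.
\end{equation}
\begin{enumerate}
\item If $N_c(\alpha_{u,c})=0$ for all $u,c$, then $R$ is a polynomial of degree at most $\Delta$.
\item Otherwise, every polynomial $Q$ of degree at most $\Delta$ satisfies $Q(r)=R(r)$ for at most $\Delta+hg$ elements $r\in\E\setminus\{\alpha_{u,c}\}_{u,c}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case each $Z_c$ divides $N_c$. In the second case, consider the polynomial
\[
H=(R-Q)\prod_{c}Z_c=\sum_c N_c\prod_{c'\ne c}Z_{c'}-Q\prod_c Z_c,
\]
whose degree is at most $\Delta+hg$. Choose $u,c$ with $N_c(\alpha_{u,c})\neq0$. Since the points are distinct,
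\[
H(\alpha_{u,c})=N_c(\alpha_{u,c})\prod_{c'\neq c}Z_{c'}(\alpha_{u,c})\ne0 .
\]
Hence $H$ is nonzero, and every $r$ with $Q(r)=R(r)$ is one of its roots.
\end{proof}

\subsection{Problem Formulation}
The input is a formula
\begin{equation}\label{eq:qbf}
\Phi=\mathsf{Q}_1x_1\,\mathsf{Q}_2x_2\cdots \mathsf{Q}_nx_n\;\varphi(x_1,\dots,x_n),\qquad \mathsf{Q}_i\in\{\exists,\forall\},
\end{equation}
where $\varphi$ has size $\sigma$. We assume $n\ge5$. A \emph{block} is a maximal run of equal quantifiers. For $z\in\bit^j$, let $W_j(z)$ be the truth value of $\mathsf{Q}_{j+1}x_{j+1}\cdots\mathsf{Q}_nx_n\,\varphi(z,x_{j+1},\dots,x_n)$. Then $W_n=\varphi$, the answer is $W_0$, and
\begin{equation}\label{eq:rec}
W_j(z)=G_{j+1}\big(W_{j+1}(z,0),\,W_{j+1}(z,1)\big),
\end{equation}
where $G_i(a,b)=ab$ if $\mathsf{Q}_i=\forall$ and $G_i(a,b)=a+b+ab$ if $\mathsf{Q}_i=\exists$.

\begin{definition}
In a \emph{Merlin--Arthur protocol}, a prover sends one string to a verifier. The verifier is a randomized random-access machine whose coins are independent of the string, and it either outputs an answer or rejects. We require two conditions.
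\begin{enumerate}
\item Completeness: for every input, some string makes the verifier output the correct answer with probability $1$.
\item Soundness: for every input and every string, the probability of an incorrect answer is at most $1/4$.
\end{enumerate}
The \emph{time} of the protocol is the running time of the verifier, including the time to read the string.
\end{definition}

\section{Main Results}
We prove three theorems.

\begin{theorem}\label{th:qbf}
There is a Merlin--Arthur protocol that determines the truth value of every QBF with $n$ variables and size $\sigma$ in time
\begin{equation}
2^{3n/5}\cdot\poly(n,\sigma).
\end{equation}
\end{theorem}

The proof is given in Subsection~\ref{sec:general}.

\begin{remark}
The protocol has three ingredients.
\begin{enumerate}
\item The prover lists the values $W_m(z)$ at one depth $m$, from which the verifier evaluates the first $m$ quantifiers directly.
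\item Below depth $m$, the prover replaces the exact recursion \eqref{eq:rec} with sketches of much lower degree.
\item A Lagrange code with separated poles checks the list and the sketches together.
\end{enumerate}
Turning one kind of quantifier into sums and the other into products, and choosing the cheaper of the two ways to do so, is taken from \cite{Shamir,Williams}. Checking each depth against the next is the principle behind \cite{LFKN}. What is new is that a sketch picked by the prover is certified at all nodes of the formula within one message.
\end{remark}

\begin{theorem}\label{th:alt}
If the prefix in \eqref{eq:qbf} has $k$ blocks, there is a Merlin--Arthur protocol for $\Phi$ with time
\begin{equation}
2^{\,n/2+O(k\log(2n/k))}\cdot\poly(n,\sigma).
\end{equation}
In particular, the time is $2^{n/2}\poly(n,\sigma)$ for fixed $k$, and $2^{n/2+o(n)}\poly(\sigma)$ for $k=o(n)$.
\end{theorem}

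\begin{remark}
Theorem~\ref{th:alt} extends the exponent $1/2$ of \cite{Williams} from one block to every level of the polynomial hierarchy, and beyond. Our verifier uses $\varphi$ only by evaluating $\hat\varphi$. It is observed in \cite{ACJRW} that no algebrizing protocol, in the sense of \cite{AW}, certifies even unsatisfiability in time $2^{n/2}/n^{\omega(1)}$. A smaller exponent in Theorem~\ref{th:alt} would therefore need a method of a different kind.
\end{remark}

\begin{theorem}\label{th:batch}
Let $C$ be a circuit over $\F_q$ with $\nu\geq1$ inputs, size $s$, and formal degree at most $D\geq1$. Given $C$ and points $a_1,\dots,a_K\in\F_q^{\nu}$, a Merlin--Arthur protocol outputs $C(a_1),\dots,C(a_K)$ in time
\begin{equation}
\tilde O\big(K\nu+s+\sqrt{KDs}\big).
\end{equation}
\end{theorem}

\begin{remark}
The corresponding bound in \cite{Williams} is $\tilde O(K\nu+KD+s)$. Since $2\sqrt{KDs}\le KD+s$, Theorem~\ref{th:batch} is never worse, up to logarithmic factors. When $D=s$, the bound of \cite{Williams} saves nothing over direct evaluation, whereas ours is $\tilde O(K\nu+s\sqrt K)$.
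\end{remark}

Theorems~\ref{th:alt} and~\ref{th:batch} are also proved in Subsection~\ref{sec:general}.

\section{The Proposed Scheme}
\subsection{Motivating Example}
We begin with the five-variable formula
\[
\mathsf{Q}_1x_1\,\mathsf{Q}_2x_2\,\mathsf{Q}_3x_3\,\exists x_4\,\forall x_5\;\varphi,
\]
and write $z=(x_1,x_2,x_3)$.

\begin{itemize}
\item \textit{\textbf{Step 1.}} The prover sends eight bits $T(z)$ and claims that $T=W_3$. These bits determine the answer, so it remains to check them.

\item \textit{\textbf{Step 2.}} Put $a=\hat\varphi(z,0,0)\hat\varphi(z,0,1)$ and $b=\hat\varphi(z,1,0)\hat\varphi(z,1,1)$. The exact value $W_3(z)=a+b+ab$ has twice the degree of $a$ and $b$. The prover instead names $\rho\in\F_4\setminus\F_2$ and forms the sketch
\[
V(z)=a+\rho\, b .
\]
This does not raise the degree, and $V(z)\neq0$ exactly when $W_3(z)=1$. Let $P_3(z)$ be the OR of the two $\F_2$-coordinates of $V(z)$. In so small an example, the conversion to a bit uses up the gain. In general it is paid for only once, while the gain doubles with each sketched quantifier.

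\item \textit{\textbf{Step 3.}} A dishonest prover could name $\rho=1$, so that $a=b=1$ gives $V(z)=0$. The verifier therefore demands, for all eight $z$, both
\[
P_3(z)=a+b+ab\qquad\text{and}\qquad P_3(z)=T(z).
\]
We show how the second family of equations is tested. The first is treated in the same way.

\item \textit{\textbf{Step 4.}} In a large field of characteristic two, take an additive subgroup $\{\alpha_u: u\in\bit^2\}$. Let $A_1,A_2,T_0,T_1$ be the polynomials of degree at most three with $A_i(\alpha_u)=u_i$ and $T_c(\alpha_u)=T(u,c)$, and let $Z(X)=\prod_u(X-\alpha_u)$. The four equations with $x_3=c$ hold exactly when $Z$ divides
\[
M_c(X)=P_3\big(A_1(X),A_2(X),c\big)-T_c(X).
\]

\item \textit{\textbf{Step 5.}} Sending both quotients would double the proof. Sending only $(M_0+M_1)/Z$ would be unsound, since errors at $(u,0)$ and $(u,1)$ could cancel. We take $\beta$ outside the subgroup and use
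\[
R(X)=\frac{M_0(X)}{Z(X)}+\frac{M_1(X-\beta)}{Z(X-\beta)} .
\]
The eight equations now correspond to eight different poles, so $R$ is a polynomial exactly when all of them hold.

\item \textit{\textbf{Step 6.}} The prover sends this one polynomial. The verifier compares it with $R$ at a random point, which takes two evaluations of $P_3$ instead of eight.
\end{itemize}

\subsection{General CodedQuantifier Design}\label{sec:general}
We first give the general form of Steps 4--6.

\begin{lemma}[Coded Identity Test]\label{lem:test}
Let $C$ be a circuit over $\F_2$ with $j$ inputs, size $s$, and formal degree at most $D\ge1$, and let $\eta\in[1:j]$. Let $T:\bit^j\to\F_2$ be either the zero function, in which case we put $|T|=0$, or an explicit table, in which case $|T|=2^j$. There is a one-message test of the statement
\begin{equation}\label{eq:statement}
C(z)=T(z)\quad\text{for all }z\in\bit^j
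\end{equation}
with the following properties. If \eqref{eq:statement} is true, some message is always accepted. If it is false, every message is accepted with probability at most $1/4$. The time is
\[
\big(D2^{\eta}+s2^{j-\eta}+|T|\big)\cdot\poly(j,\log D,\log s).
\]
\end{lemma}
\begin{proof}
Let $w=j+\lceil\log D\rceil+4$, and let $\E=\F_{2^w}$ have basis $e_1,\dots,e_w$ over $\F_2$. Split $z=(u,c)$ with $u\in\bit^\eta$ and $c\in\bit^{j-\eta}$, and put
\[
\alpha_u=\sum_{i=1}^{\eta}u_ie_i,\qquad \beta_c=\sum_{i=1}^{j-\eta}c_ie_{\eta+i},\qquad \alpha_{u,c}=\alpha_u+\beta_c .
\]
The $2^j$ points $\alpha_{u,c}$ are distinct. Let $Z(X)=\prod_u(X-\alpha_u)$. Let $A_1,\dots,A_\eta$ and $T_c$ be the polynomials of degree less than $2^\eta$ with $A_i(\alpha_u)=u_i$ and $T_c(\alpha_u)=T(u,c)$. Define
\begin{equation}
N_c(X)=C\big(A_1(X-\beta_c),\dots,A_\eta(X-\beta_c),\,c\big)-T_c(X-\beta_c).
\end{equation}
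Then $\deg N_c\le\Delta:=D2^\eta$ and $N_c(\alpha_{u,c})=C(u,c)-T(u,c)$. The denominators in \eqref{eq:R} are $Z_c(X)=Z(X-\beta_c)$.

The prover sends a polynomial $Q$ of degree at most $\Delta$. The verifier draws $r$ uniformly from the $2^{w-1}$ elements whose $e_w$-coordinate is $1$, none of which is an $\alpha_{u,c}$. It accepts if $Q(r)=R(r)$. If \eqref{eq:statement} is true, Lemma~\ref{lem:poles} allows the choice $Q=R$. If it is false, the acceptance probability is at most
\[
\frac{\Delta+2^j}{2^{w-1}}\le\frac{2^{w-3}}{2^{w-1}}=\frac14 .
\]

It remains to count operations in $\E$. The verifier constructs $Z,A_1,\dots,A_\eta$ and evaluates them at all $2^{j-\eta}$ points $r-\beta_c$, using $\tilde O(2^\eta+2^{j-\eta})$ operations. If there is a table, it interpolates each $T_c$ and evaluates it once, using $\tilde O(2^j)$ operations in total. It then evaluates $C$ once for each $c$, using $O(s2^{j-\eta})$ operations, and evaluates $Q(r)$ with $O(\Delta)$ operations.
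\end{proof}

Next, we specify what the prover supplies for the inner variables.

\begin{definition}\label{def:sketch}
A \emph{$(\lambda,D)$-sketch of $\Phi$ at depth $j$} is a circuit $\Gamma_j$ over $\F_2$ with $2^{n-j}$ inputs, size at most $\lambda2^{n-j}$, and formal degree at most $D$, such that
\begin{equation}\label{eq:sketch}
\Gamma_j\Big(\big(\varphi(z,y)\big)_{y\in\bit^{n-j}}\Big)=W_j(z)\qquad\text{for all }z\in\bit^j .
\end{equation}
\end{definition}

A sketch has to be correct only on the $2^j$ input vectors that actually occur in $\Phi$. This is why its degree can be small.

Fix integers $1\le\eta\le m<n$ and $1\le\lambda,D\le2^{O(n)}$. The scheme consists of the following steps, and all of the prover's data is sent as one message.

\begin{itemize}
\item \textit{\textbf{Step 1:}} The prover sends a table $T:\bit^m\to\bit$.

\item \textit{\textbf{Step 2:}} The prover sends circuits $\Gamma_m,\dots,\Gamma_{n-1}$. The verifier rejects unless they obey the size and degree bounds of Definition~\ref{def:sketch}.

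\item \textit{\textbf{Step 3:}} The verifier forms the circuits $P_n=\hat\varphi$ and, for $j\in[m:n-1]$,
\begin{align}
P_j(z)&=\Gamma_j\Big(\big(\hat\varphi(z,y)\big)_{y\in\bit^{n-j}}\Big),\\
C_j(z)&=P_j(z)+G_{j+1}\big(P_{j+1}(z,0),P_{j+1}(z,1)\big).
\end{align}

\item \textit{\textbf{Step 4:}} For each $j\in[m:n-1]$, the parties apply Lemma~\ref{lem:test} with parameter $\eta$ to the statement
\begin{equation}\label{eq:cons}
C_j(z)=0\quad\text{for all }z\in\bit^j .
\end{equation}

\item \textit{\textbf{Step 5:}} They apply Lemma~\ref{lem:test} with parameter $\eta$ to the statement
\begin{equation}\label{eq:table}
P_m(z)=T(z)\quad\text{for all }z\in\bit^m .
\end{equation}

\item \textit{\textbf{Step 6:}} If any test fails, the verifier rejects. Otherwise it treats $T$ as $W_m$, applies \eqref{eq:rec} for $j=m-1,\dots,0$, and outputs the result.
\end{itemize}

\begin{proposition}\label{prop:scheme}
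The scheme is sound for every $\Phi$. It is complete if $\Phi$ has a $(\lambda,D)$-sketch at every depth $j\in[m:n-1]$. Its time is
\begin{equation}\label{eq:time}
O^*\big(2^m+D2^{\eta}+\lambda2^{n-\eta}\big).
\end{equation}
\end{proposition}
\begin{proof}
If the prover sends $T=W_m$ and genuine sketches, then $P_j=W_j$ on $\bit^j$ for all $j\in[m:n]$. Statements \eqref{eq:cons} and \eqref{eq:table} then hold, so suitable messages pass all tests and the output is $W_0$.

For soundness, fix any message that passes Step 2. Suppose that \eqref{eq:cons} holds for every $j$ and that \eqref{eq:table} holds. We have $P_n=W_n$ on $\bit^n$. If $P_{j+1}=W_{j+1}$ on $\bit^{j+1}$, then \eqref{eq:cons} and \eqref{eq:rec} give $P_j=W_j$ on $\bit^j$. Hence $T=P_m=W_m$, and the verifier cannot output a wrong answer. Otherwise, one of the statements is false. Which ones are false depends only on the input and the message, and the test of any one of them passes with probability at most $1/4$.

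The circuits $P_j$ and $C_j$ have size $O((\lambda+\sigma)2^{n-j})$ and formal degree at most $2D\sigma$. By Lemma~\ref{lem:test}, the test at depth $j$ takes time
\[
O^*\big(D2^\eta+\lambda2^{n-j}\cdot2^{j-\eta}\big)=O^*\big(D2^\eta+\lambda2^{n-\eta}\big),
\]
whatever the value of $j$. There are at most $n$ tests, and the table adds $O^*(2^m)$ in Steps 1, 5 and 6. Steps 2 and 3 take time $O^*(\lambda2^{n-m})$, which is covered by \eqref{eq:time} because $\eta\le m$.
\end{proof}

It remains to construct sketches. The first construction works for every prefix.

\begin{lemma}\label{lem:sketch1}
For every $j\in[0:n-1]$, the formula $\Phi$ has a $(\lambda,D)$-sketch at depth $j$ with $\lambda=O(n^3)$ and $D=n2^{\lfloor(n-j)/2\rfloor}$.
\end{lemma}
\begin{proof}
Suppose first that at most half of $\mathsf{Q}_{j+1},\dots,\mathsf{Q}_n$ are universal. We define functions $V_i:\bit^i\to\F_{2^n}$ by $V_n=\varphi$ and, for $i=n-1,\dots,j$,
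\begin{equation}\label{eq:V}
V_i(z)=\begin{cases}
V_{i+1}(z,0)\,V_{i+1}(z,1), & \mathsf{Q}_{i+1}=\forall,\\
V_{i+1}(z,0)+\rho_i\,V_{i+1}(z,1), & \mathsf{Q}_{i+1}=\exists .
\end{cases}
\end{equation}
We choose the constants $\rho_i\in\F_{2^n}$ so that, for all $z\in\bit^i$,
\begin{equation}\label{eq:inv}
V_i(z)\ne0\iff W_i(z)=1 .
\end{equation}
This holds for $i=n$, and it is preserved at a universal quantifier because a field has no zero divisors. At an existential quantifier, if $W_i(z)=0$, then both values on the right of \eqref{eq:V} vanish. If $W_i(z)=1$, they do not both vanish, so at most one value of $\rho_i$ makes $V_i(z)$ zero. At most $2^i<2^n$ values are excluded in total, and we take any other.

Now write elements of $\F_{2^n}$ as vectors in $\F_2^n$. Multiplication by $\rho_i$ is linear over $\F_2$, and the product of two elements is bilinear. Each has a circuit of size $O(n^3)$. The constants $\rho_i$ do not depend on $z$. Thus \eqref{eq:V} gives one circuit, of size $O(n^32^{n-j})$, that maps $(\varphi(z,y))_y$ to the coordinates $v_1,\dots,v_n$ of $V_j(z)$. Its formal degree doubles only at universal quantifiers, so it is at most $2^{\lfloor(n-j)/2\rfloor}$. By \eqref{eq:inv},
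\[
\Gamma_j=1+\prod_{t=1}^n(1+v_t)
\]
satisfies \eqref{eq:sketch}, and it has the stated size and degree.

If more than half of $\mathsf{Q}_{j+1},\dots,\mathsf{Q}_n$ are universal, apply the construction to the negated formula, in which the quantifiers are exchanged and $\varphi$ becomes $\neg\varphi$. Then add $1$ to each input and to the output.
\end{proof}

The second construction is better when the blocks are long. It follows the approximation method of \cite{Razborov,Smolensky}, with the error reduced one block at a time as in \cite{RS}. Since we also need a bound on the circuit size, we prove it in the Appendix.

\begin{lemma}\label{lem:sketch2}
If the prefix has $k$ blocks, then at every depth $j\in[0:n-1]$ the formula $\Phi$ has a $(\lambda,D)$-sketch with $\lambda=D=n^2\,2^{O(k\log(2n/k))}$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:qbf}}]
Take $m=\lceil3n/5\rceil$ and $\eta=\lceil2n/5\rceil$. For $j\ge m$ we have $n-j\le2n/5$, so Lemma~\ref{lem:sketch1} gives sketches with $\lambda=O(n^3)$ and $D=n2^{\lfloor n/5\rfloor}$. By Proposition~\ref{prop:scheme}, the time is
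\[
O^*\big(2^{3n/5}+2^{n/5}\cdot2^{2n/5}+2^{n-2n/5}\big)=O^*\big(2^{3n/5}\big).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:alt}}]
Take $m=\eta=\lceil n/2\rceil$, and apply Proposition~\ref{prop:scheme} with the sketches of Lemma~\ref{lem:sketch2}. For fixed $k$, the factor $2^{O(k\log(2n/k))}$ is polynomial in $n$. For $k=o(n)$, it is $2^{o(n)}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:batch}}]
If $D>Ks$, direct evaluation meets the bound. Otherwise, put
\[
h=\min\big\{K,\lceil\sqrt{Ks/D}\,\rceil\big\},\qquad g=\lceil K/h\rceil,\qquad \Delta=Dh .
\]
Repeating points if necessary, arrange them in an $h\times g$ array $(a_{u,c})$, where $hg\le2K$. Let $\E$ be the smallest extension of $\F_q$ with at least $9(\Delta+hg)$ elements, and fix distinct $\alpha_{u,c}\in\E$.

The prover sends claimed values $b_{u,c}\in\F_q$. Let $A_c\in\E[X]^\nu$ and $B_c\in\E[X]$ have degree less than $h$, with $A_c(\alpha_{u,c})=a_{u,c}$ and $B_c(\alpha_{u,c})=b_{u,c}$. Put
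\[
N_c(X)=C(A_c(X))-B_c(X),
\]
which has degree at most $\Delta$. The prover also sends a polynomial $Q$ of degree at most $\Delta$. The verifier draws $r$ from a fixed set that avoids the $\alpha_{u,c}$ and whose size is a power of two between $4(\Delta+hg)$ and $8(\Delta+hg)$. It outputs the claimed values if $Q(r)=R(r)$, with $R$ as in \eqref{eq:R}, and rejects otherwise. Lemma~\ref{lem:poles} gives completeness and soundness.

Computing all $A_c(r)$, $B_c(r)$ and $Z_c(r)$ takes $\tilde O(K\nu)$ operations. The remaining work is $O(gs+Dh)$ operations. Finally, $Dh\le2\sqrt{KDs}$ and $gs\le s+\sqrt{KDs}$.
\end{proof}

\subsection{Complexity Analysis}
We itemize the costs for the parameters of Theorem~\ref{th:qbf}.

\textbf{Proof Length:} The table has $O(2^{3n/5})$ bits, and the sketches have total size $O^*(2^{2n/5})$. There are at most $n$ polynomials, each of degree $O^*(2^{3n/5})$, over fields whose elements have $O(n+\log\sigma)$ bits.

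\textbf{Verification Complexity:} The verifier draws one field element per test. It then evaluates $\hat\varphi$ at $O^*(2^{3n/5})$ points and performs $O^*(2^{3n/5})$ further operations.

\textbf{Encoding Complexity:} An honest prover finds all $W_j$ and all $\rho_i$ in time $O^*(2^n)$. It obtains each polynomial $Q$ by computing $R$ at $\Delta+1$ points, as the verifier would, and interpolating. Its total time is $O^*(2^{6n/5})$.

\begin{remark}\label{rem:compare}
Table~\ref{tab:compare} compares the scheme with earlier protocols. The exponent $3/5$ needs the gains from sketching and from coding together.

\textbf{Without the sketch:} The exact recursion \eqref{eq:rec} has $D=2^{n-m}$. The best choice in \eqref{eq:time} is then $m\approx2n/3$ and $\eta\approx n/3$, which gives $2^{2n/3}$.

\textbf{Without sharing the proof across the table:} If $\eta=m$, the table is checked by a single Lagrange code, as in \cite{Williams}. With Lemma~\ref{lem:sketch1}, the best choice is $m\approx n/3$, which again gives $2^{2n/3}$.

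\textbf{With a better sketch:} Suppose that sketches of degree $2^{\gamma(n-j)+o(n)}$ with $\lambda=2^{o(n)}$ exist for every prefix. Taking $m\approx n(1+\gamma)/(2+\gamma)$ and $\eta=n-m$ in \eqref{eq:time} gives the exponent $(1+\gamma)/(2+\gamma)$. Lemma~\ref{lem:sketch1} provides $\gamma=1/2$. We do not know a smaller value for strictly alternating quantifiers.
\end{remark}

\begin{table}[htp]
\centering
\caption{Verification time, up to factors $\poly(n,\sigma)$}
\label{tab:compare}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||l|l|c|}
\hline
Protocol & Prefix & Moves & Time\\
\hline\hline
\cite{Williams} & one block & Merlin, Arthur & $2^{n/2}$\\
\hline
Theorem~\ref{th:alt} & $o(n)$ blocks & Merlin, Arthur & $2^{n/2+o(n)}$\\
\hline\hline
\cite{ACJRW} & arbitrary & Merlin, Arthur & $2^{4n/5}$\\
\hline
\cite{Williams} & arbitrary & Arthur, Merlin, Arthur & $2^{2n/3}$\\
\hline
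Theorem~\ref{th:qbf} & arbitrary & Merlin, Arthur & $2^{3n/5}$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}
We have shown that one message certifies any QBF in time $O^*(2^{3n/5})$, so the opening challenge of the $2^{2n/3}$ protocol can be removed and its time improved as well. The scheme sketches the inner variables, codes the outer ones, and uses separated poles to certify the sketch. For $o(n)$ alternations it reaches the exponent $1/2$, which is the limit for algebrizing protocols. We have not reached this exponent for a linear number of alternations, where the range between $1/2$ and $3/5$ remains open. By Remark~\ref{rem:compare}, sketches of lower degree for the alternating AND--OR tree would be a step toward narrowing it.

\begin{thebibliography}{99}
\bibitem{LFKN} C.~Lund, L.~Fortnow, H.~Karloff, and N.~Nisan, ``Algebraic methods for interactive proof systems,'' \emph{J. ACM}, vol.~39, no.~4, 1992.
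\bibitem{Shamir} A.~Shamir, ``IP = PSPACE,'' \emph{J. ACM}, vol.~39, no.~4, 1992.
\bibitem{AW} S.~Aaronson and A.~Wigderson, ``Algebrization: A new barrier in complexity theory,'' \emph{ACM Trans. Comput. Theory}, vol.~1, no.~1, 2009.
\bibitem{Williams} R.~R. Williams, ``Strong ETH breaks with Merlin and Arthur: Short non-interactive proofs of batch evaluation,'' in \emph{Proc. CCC}, 2016.
\bibitem{Camelot} A.~Bj\"orklund and P.~Kaski, ``How proofs are prepared at Camelot,'' in \emph{Proc. PODC}, 2016.
\bibitem{ACJRW} S.~Akmal, L.~Chen, C.~Jin, M.~Raj, and R.~Williams, ``Improved Merlin--Arthur protocols for central problems in fine-grained complexity,'' in \emph{Proc. ITCS}, 2022.
\bibitem{GurRaz} T.~Gur and R.~Raz, ``Arthur--Merlin streaming complexity,'' arXiv:1302.0418, 2013.
\bibitem{Razborov} A.~A. Razborov, ``Lower bounds on the size of bounded depth circuits over a complete basis with logical addition,'' \emph{Math. Notes}, vol.~41, no.~4, 1987.
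\bibitem{Smolensky} R.~Smolensky, ``Algebraic methods in the theory of lower bounds for Boolean circuit complexity,'' in \emph{Proc. STOC}, 1987.
\bibitem{CCGT} A.~Chakrabarti, G.~Cormode, N.~Goyal, and J.~Thaler, ``Annotations for sparse data streams,'' in \emph{Proc. SODA}, 2014.
\bibitem{LCC} Q.~Yu, S.~Li, N.~Raviv, S.~M.~M. Kalan, M.~Soltanolkotabi, and A.~S. Avestimehr, ``Lagrange coded computing: Optimal design for resiliency, security, and privacy,'' in \emph{Proc. AISTATS}, 2019.
\bibitem{CSA} Z.~Jia and S.~A. Jafar, ``Cross subspace alignment codes for coded distributed batch computation,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~5, 2021.
\bibitem{CodedSketch} T.~Jahani-Nezhad and M.~A. Maddah-Ali, ``CodedSketch: A coding scheme for distributed computation of approximated matrix multiplication,'' arXiv:1812.10460, 2018.
\bibitem{GG} J.~von zur Gathen and J.~Gerhard, \emph{Modern Computer Algebra}, 3rd~ed. Cambridge University Press, 2013.
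\bibitem{GGPR} R.~Gennaro, C.~Gentry, B.~Parno, and M.~Raykova, ``Quadratic span programs and succinct NIZKs without PCPs,'' in \emph{Proc. EUROCRYPT}, 2013.
\bibitem{RS} B.~Rossman and S.~Srinivasan, ``Separation of $\mathrm{AC}^0[\oplus]$ formulas and circuits,'' in \emph{Proc. ICALP}, 2017.
\end{thebibliography}

\appendix
\subsection{Proof of Lemma~\ref{lem:sketch2}}
We use two facts about the majority of an odd number $t$ of bits. First, it has a circuit over $\F_2$ of size $O(t^2)$ and formal degree at most $t$. Indeed, every symmetric function on $\bit^t$ is an $\F_2$-linear combination of the elementary symmetric polynomials, and their usual recurrence computes all of them within these bounds. Second, if $t$ independent bits are each wrong with probability at most $1/8$, then the Chernoff bound shows that their majority is wrong with probability at most
\begin{equation}\label{eq:maj}
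\Big(4\cdot\tfrac18\cdot\tfrac78\Big)^{t/2}\le2^{-t/2}.
\end{equation}

Let the blocks of $\mathsf{Q}_{j+1},\dots,\mathsf{Q}_n$ have lengths $b_1,\dots,b_{k'}$, starting from the innermost, where $k'\le k$. Put $\ell_i=b_1+\dots+b_i$. Let $F_i$ be the Boolean function of $2^{\ell_i}$ bits obtained by applying the innermost $i$ blocks to a truth table. Then $W_j(z)=F_{k'}\big((\varphi(z,y))_y\big)$.

We claim that, for an absolute constant $\kappa\ge44$ and every $i$, there is a random circuit $\Lambda_i$ with the following properties:
\begin{enumerate}
\item On each fixed Boolean input, it differs from $F_i$ with probability at most $1/8$.
\item Its formal degree is at most $\Pi_i:=\prod_{p\le i}\kappa b_p^2$.
\item Its size is at most $2^{\ell_i}\Pi_i$.
\end{enumerate}

For $i=0$, take a single variable. For $i\geq1$, write $b=b_i$. The function $F_i$ is the OR or the AND of $2^b$ copies of $F_{i-1}$ on disjoint inputs. For each copy $c$, let $g_c$ be the majority of $t=2b+9$ independent samples of $\Lambda_{i-1}$. By \eqref{eq:maj} and a union bound, all $g_c$ are correct except with probability at most $2^b\cdot2^{-b-4}=1/16$. For an existential block, take independent uniform bits $\xi_{p,c}$ and put
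\begin{equation}\label{eq:or}
\Lambda_i=1+\prod_{p=1}^{4}\Big(1+\sum_c\xi_{p,c}\,g_c\Big).
\end{equation}
If all $g_c$ are zero, then $\Lambda_i=0$. Otherwise the four sums are independent uniform bits, and $\Lambda_i=1$ except with probability $1/16$. For a universal block, add $1$ to each $g_c$ and to the output in \eqref{eq:or}. In both cases the total error is at most $1/8$.

The formal degree grows by a factor of at most $4t\le44b$. If $\Lambda_{i-1}$ has size at most $s$, then $\Lambda_i$ has size at most $2^b\big(ts+O(t^2)\big)\le\kappa b^22^bs$, provided $\kappa$ is large enough. This proves the claim.

Finally, take the majority of $2n+3$ independent samples of $\Lambda_{k'}$. By \eqref{eq:maj}, it errs on any fixed input with probability less than $2^{-n}$. Condition \eqref{eq:sketch} involves at most $2^j<2^n$ inputs, so some outcome $\Gamma_j$ is correct on all of them. It is a $(\lambda,D)$-sketch with $\lambda=D=O(n^2)\,\Pi_{k'}$. By the inequality of arithmetic and geometric means,
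\[
\Pi_{k'}\le\Big(\frac{\sqrt\kappa\,n}{k'}\Big)^{2k'}\le\Big(\frac{\sqrt\kappa\,n}{k}\Big)^{2k}=2^{O(k\log(2n/k))}.
\]
The second inequality holds because $x\mapsto(\sqrt\kappa\,n/x)^{2x}$ is increasing for $0<x\le\sqrt\kappa\,n/e$, a range that contains $[1,n]$. \hfill$\square$

\end{document}
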